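\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of the global controllability of\\ Boussinesq flows by a temperature control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nersesyan and Rissel proved that the 2D Boussinesq system on the torus is globally approximately controllable by heating or cooling an arbitrarily thin horizontal strip. We give a short proof of their theorem. When heat can be supplied everywhere, the problem reduces to a one-dimensional heat equation, which is steered by the Reynolds stress of one explicit wave. A fast vertical circulation of the fluid then lets a source in the strip act as a source on the whole torus. The only fact about the nonlinear system that we need is its classical well-posedness.
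\end{abstract}

\section{Introduction}

We give a new proof that a viscous, buoyancy-driven flow on the two-dimensional torus can be steered from any state to any neighborhood of any other state, in any given time, by a heat source confined to a strip. This theorem is due to Nersesyan and Rissel \cite{NR}. Their proof combines controls for transport equations, a covering of the torus, three singular small-time limits with separate remainder estimates, and an iteration over Fourier modes. Here these are replaced by two explicit formulas and the Riemann--Lebesgue lemma.

\subsection{The main controllability problem}

Let $\T=\R/2\pi\mathbb{Z}$, $e_1=(1,0)$, and $e_2=(0,1)$, and fix a viscosity $\nu>0$ and a diffusivity $\tau>0$. The velocity $u$, temperature $\theta$, and pressure $p$ satisfy in $\T^2\times(0,T)$ the system
\begin{equation}\label{eq:B}
\begin{gathered}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta e_2+\Phi,\qquad \nabla\cdot u=0,\\
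\partial_t\theta-\tau\Delta\theta+u\cdot\nabla\theta=\psi+\eta,\qquad (u,\theta)(0)=(u_0,\theta_0).
\end{gathered}
\end{equation}
The forces $\Phi$ and $\psi$ are given. The control $\eta$ must be supported in the strip
\[
\omega=\T\times(a,b),\qquad 0<a<b\le 2\pi .
\]
Given a target $(u_T,\theta_T)$ and $\varepsilon>0$, we look for $\eta$ such that, in the norm of $H^r$,
\begin{equation}\label{eq:goal}
\|u(T)-u_T\|_r+\|\theta(T)-\theta_T\|_r<\varepsilon .
\end{equation}

\subsection{Degenerate controllability problems}\label{sec:deg}

Nersesyan and Rissel also consider \emph{finitely decomposable} controls
\begin{equation}\label{eq:fd}
\eta(x,t)=\sum_{l=1}^6\gamma_l(t)\,\zeta_l(x,\gamma(t)),
\end{equation}
where the profiles $\zeta_1,\dots,\zeta_6$ are supported in $\omega$ and depend only on $\omega$. Their second theorem achieves \eqref{eq:goal} when \eqref{eq:fd} is supplemented either by a one-dimensional velocity control or by extra terms that include a feedback. In both cases, the supplement is governed by one more parameter $\overline\gamma(t)$. We recover that theorem too, for the same profiles and with $\overline\gamma=0$. The profiles are recalled in Section~\ref{sec:fd}; they play no role in the proof of the main theorem.

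\subsection{Notations}

The measures on $\T$ and $\T^2$ have total mass one. We write $H^m$ for the Sobolev space of scalar or vector functions on $\T^2$, $\|\cdot\|_m$ for its norm, and $V^m$ for the divergence-free fields in $H^m$. A dot, as in $\dot H^m$ and $\dot V^m$, marks the subspace of zero mean. The Leray projection $\Pi$ is the $L^2$-orthogonal projection onto $V^0$. It fixes constant fields and annihilates gradients of periodic functions. The horizontal and vertical averages of $f$ are
\[
\overline f(x_2)=\int_\T f(x_1,x_2)\dd x_1,\qquad \langle f\rangle(x_1)=\int_\T f(x_1,x_2)\dd x_2 .
\]
We abbreviate $L^2(0,T;W)$ by $L^2W$ and set
\[
\X^m=L^2H^{m+1}\cap H^1(0,T;H^{m-1})\subset C([0,T];H^m).
\]
For the integer $r\ge0$ in \eqref{eq:goal}, we put
\[
\X=\X^{r+1},\qquad E=\{F\in V^r:\ \overline F=0\}.
\]
Since $\|fg\|_{r+1}\le C\|f\|_{r+1}\|g\|_{r+2}$, the product of two elements of $\X$ lies in $L^2H^{r+1}$.

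\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $r\ge0$ be an integer and $\nu,\tau,T,\varepsilon>0$. Let $(u_0,\theta_0)$ and $(u_T,\theta_T)$ belong to $\dot V^r\times\dot H^r$, and let $(\Phi,\psi)\in L^2(0,T;\dot V^r\times\dot H^r)$. There is a control $\eta\in C_c^\infty(\omega\times(0,T))$ such that the unique solution
\[
(u,\theta)\in C([0,T];V^r\times H^r)\cap L^2(0,T;V^{r+1}\times H^{r+1})
\]
of \eqref{eq:B} satisfies \eqref{eq:goal}.
\end{theorem}

This is the main theorem of \cite{NR}, where the forces are taken in $L^2H^{\max\{r,2\}}$. The next statement contains the second theorem of \cite{NR}.

\begin{theorem}\label{thm:fd}
Under the assumptions of Theorem~\ref{thm:main}, there are step functions $\gamma\colon(0,T)\to(0,1)$ and $\gamma_1,\dots,\gamma_6\colon(0,T)\to\R$ such that the solution of \eqref{eq:B} with the control \eqref{eq:fd} satisfies \eqref{eq:goal}.
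\end{theorem}

\subsection{Related literature and outline}

The earlier work relevant here falls into three groups.

1) For localized controls acting in all equations, global results were obtained by Coron's return method; see \cite{Coron,FI}. When some components of the control vanish, local results for the Boussinesq system are proved in \cite{FGIP,Carreno}.

2) Controls made of a few Fourier modes, which are not localized in space, were introduced for the Navier--Stokes system by Agrachev and Sarychev \cite{AS}. The Boussinesq system with such a forcing in the temperature alone is studied in \cite{FGRT,GHM}.

3) The first global result with a localized temperature control is \cite{NR}, which builds on \cite{NRcpam}. Rissel adapted its scaling method to a channel \cite{R1}, and he treated finite-dimensional localized controls acting in both equations \cite{R2}. Recently, Liao, L\"u, Wang, and Zhang \cite{LLWZ} proved global controllability of the Navier--Stokes system in bounded domains by a localized force of fixed direction. They also use averages of quadratic terms to make up for the missing components.

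Our proof has two ingredients.

a) If heat can be supplied everywhere, the temperature can be prescribed, and its buoyancy approximates any force with zero horizontal average. Only the horizontal mean flow remains to be controlled, and one wave does this. That waves drive mean flows is classical \cite{Buhler}. Prescribing a stress through a square-root amplitude is a standard device of convex integration \cite{DS}, and it also appears in \cite{LLWZ}.

b) Heating the strip accelerates the whole fluid vertically. This observation, and the substitution $\theta\mapsto\theta+c(t)\chi(x_2)$ that implements it, are taken from \cite{NR}. There, the fluid is moved through the strip piece by piece during a short time. We keep the time interval fixed and let the fluid circle the torus $n$ times. In the frame of the fluid, the cutoff to the strip then converges weakly to a constant as $n\to\infty$. The averaging of forces by a large mean flow has been used for stabilization in \cite{CMTZ}, and the relaxation of rapidly oscillating controls is central to \cite{AS}.

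We pass to the limit by compactness, so the proof gives no bound on the size of the control.

\paragraph{Outline of the paper.}
Section~\ref{sec:lin} solves the linear problems behind a) and b). Section~\ref{sec:wp} shows that solutions depend continuously on weakly convergent forces. Section~\ref{sec:glob} treats controls acting everywhere, and Section~\ref{sec:concl} localizes them, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:fd} is deduced in Section~\ref{sec:fd}.

\section{Controls for two linear problems}\label{sec:lin}

Until the end of Section~\ref{sec:glob}, we fix states with one additional derivative:
\begin{equation}\label{eq:reg}
z_0=(u_0,\theta_0),\quad z_T=(u_T,\theta_T)\quad\text{in }\dot V^{r+1}\times\dot H^{r+1}.
\end{equation}
Take a smooth function $\beta$ with $\beta(0)=1$ and $\beta=0$ on $[T/3,T]$, and define
\[
(u^\flat,\theta^\flat)(t)=\beta(t)\,e^{t\Delta}z_0+\beta(T-t)\,e^{(T-t)\Delta}z_T .
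\]
This path belongs to $\X$, takes values in $\dot V^{r+1}\times\dot H^{r+1}$, joins $z_0$ to $z_T$, and vanishes on $[T/3,2T/3]$.

\subsection{Steering the horizontal mean flow}

We first control the Navier--Stokes system by forces with zero horizontal average.

\begin{proposition}\label{prop:wave}
For every $\varepsilon>0$, there is a divergence-free $u\in\X$ with $u(0)=u_0$ and $\|u(T)-u_T\|_r<\varepsilon$ such that
\[
F:=\partial_tu-\nu\Delta u+\Pi(u\cdot\nabla)u\in L^2E .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to a heat equation.}
We look for $u=U(x_2,t)e_1+v$, where $U,v\in\X$, $\nabla\cdot v=0$, and $\overline v=0$. Then $F\in L^2V^r$, and
\[
\overline{(u\cdot\nabla)u}=\partial_2\overline{u_2u}=\partial_2\overline{v_1v_2}\;e_1+\nabla\,\overline{v_2^2}.
\]
Since $\Pi$ commutes with averaging, $\overline F=0$ holds exactly when
\begin{equation}\label{eq:heat}
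\partial_tU-\nu\partial_2^2U=-\partial_2\overline{v_1v_2}.
\end{equation}
The right-hand side lies in $L^2H^r$. We may therefore choose $v$ freely and define $U\in\X$ as the solution of \eqref{eq:heat} with $U(0)=\overline{u_0}\cdot e_1$. It has zero mean at all times.

For a field in $\dot V^{r+1}$, the horizontal average of the second component is constant, hence zero. Thus, if $v$ coincides with $v^\flat:=u^\flat-\overline{u^\flat}$ at $t=0$ and $t=T$, then
\begin{equation}\label{eq:ends}
u(0)=u_0,\qquad u(T)-u_T=\big(U(T)-\overline{u_T}\cdot e_1\big)e_1 .
\end{equation}

\textbf{Step 2. The wave.}
Let $h(x_2)=\sum_{k\ne0}h_ke^{ikx_2}$ be a real trigonometric polynomial. For a large constant $C$, the function $\rho(x_2)=(C+2\int_0^{x_2}h)^{1/2}$ is smooth and periodic, and $\rho\rho'=h$. Set
\[
w=(\partial_2,-\partial_1)\big[\rho(x_2)\cos(x_1+x_2)\big].
\]
Its components are $w_1=\rho'\cos(x_1+x_2)-\rho\sin(x_1+x_2)$ and $w_2=\rho\sin(x_1+x_2)$. Hence
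\[
\nabla\cdot w=0,\qquad\overline w=0,\qquad-\partial_2\overline{w_1w_2}=(\rho^2/2)'=h .
\]
Fix a nonzero real $\kappa\in C_c^\infty((T/3,2T/3))$ and take $v=v^\flat+\kappa(t)w$. The two terms have disjoint supports in time, so the right-hand side of \eqref{eq:heat} is $-\partial_2\overline{v^\flat_1v^\flat_2}+\kappa^2h$. If $U^\flat$ denotes the solution for $h=0$, Duhamel's formula gives
\[
U(T)=U^\flat(T)+\sum_{k\neq0}m_kh_ke^{ikx_2},\qquad m_k=\int_0^T\kappa(t)^2e^{-\nu k^2(T-t)}\dd t>0 .
\]
The sum can thus be made equal to any real trigonometric polynomial of zero mean. We choose it within $\varepsilon$ of $\overline{u_T}\cdot e_1-U^\flat(T)$ in $H^r$, and conclude by \eqref{eq:ends}.
\end{proof}

\subsection{Averaging by vertical convection}

Fix $\chi\in C^\infty(\T)$ with support in $(a,b)$ and $\int_\T\chi=1$, and regard it as a function of $x_2$. For integers $n\ge1$, set
\[
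Y_n(t)=n\Big(\frac{2\pi t}{T}-\sin\frac{2\pi t}{T}\Big),\qquad f^{[n]}(x,t)=f\big(x+Y_n(t)e_2,\,t\big).
\]
Then $Y_n'>0$ on $(0,T)$, and
\begin{equation}\label{eq:Y}
Y_n\in2\pi\mathbb{Z},\quad Y_n'=Y_n''=0\qquad\text{at }t=0\text{ and }t=T .
\end{equation}

\begin{lemma}\label{lem:avg}
If $f,g\in L^2H^r$, then $f^{[n]}\wto\langle f\rangle$ and $\chi^{[n]}g\wto g$ weakly in $L^2H^r$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Both sequences are bounded in $L^2H^r$, so it suffices to test them against the functions $\varphi=\alpha(t)e^{-ik\cdot x}$ with $\alpha\in C_c^\infty((0,T))$ and $k\in\mathbb{Z}^2$. In terms of the Fourier coefficients $f_k(t)$ of $f$,
\[
\int_0^T\!\!\int_{\T^2}f^{[n]}\varphi\dd x\dd t=\int_0^T\alpha(t)f_k(t)\,e^{ink_2Y_1(t)}\dd t .
\]
For $k_2=0$, this equals $\iint\langle f\rangle\varphi$. For $k_2\ne0$, we have $\iint\langle f\rangle\varphi=0$, and the integral tends to zero by the substitution $s=Y_1(t)$ and the Riemann--Lebesgue lemma. This proves the first claim. In particular, $\chi^{[n]}\wto1$ in $L^2(\T^2\times(0,T))$. Testing this against $g\varphi$ gives the second claim.
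\end{proof}

\section{Proofs of the main results}

Eliminating the pressure, we consider for $z=(u,\theta)$ and $f=(F,G)$ the system
\begin{equation}\label{eq:P}
\begin{gathered}
\partial_tu-\nu\Delta u+\Pi(u\cdot\nabla)u=\Pi(\theta e_2)+F,\qquad\nabla\cdot u=0,\\
\partial_t\theta-\tau\Delta\theta+u\cdot\nabla\theta=G .
\end{gathered}
\end{equation}
System \eqref{eq:B} is the case $f=(\Phi,\psi+\eta)$. If $\theta(0)=0$ and $G=0$, then $\theta=0$ and \eqref{eq:P} is the Navier--Stokes system.

\subsection{Well-posedness and weak continuity}\label{sec:wp}

The following fact is classical; see \cite{Temam,FMT}. No condition is imposed on the means.

\begin{proposition}\label{prop:wp}
Let $m\ge0$ be an integer. For $z(0)\in V^m\times H^m$ and $f\in L^2(V^{m-1}\times H^{m-1})$, system \eqref{eq:P} has a solution $z\in\X^m$, which is unique in $C([0,T];H^0)\cap L^2H^1$. Bounded sets of data give bounded sets of solutions in $\X^m$.
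\end{proposition}

For completeness, we recall the estimates behind it. The energy inequality and Ladyzhenskaya's inequality $\|z\|_{L^4}^2\le C\|z\|_0\|z\|_1$ bound $\int_0^T\|z\|_{L^4}^4\dd t$ in terms of the data. Leibniz's rule and interpolation give $\|u\otimes z\|_m\le C\|z\|_{L^4}\|z\|_m^{1/2}\|z\|_{m+1}^{1/2}$, whence
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_m^2+c\|z\|_{m+1}^2\le C\|f\|_{m-1}^2+C\big(1+\|z\|_{L^4}^4\big)\|z\|_m^2 .
\]
Gr\"onwall's lemma and the equations bound $z$ in $\X^m$, and Galerkin's method gives existence. The difference $d$ of $z$ and another solution obeys $\frac{\mathrm d}{\mathrm dt}\|d\|_0^2\le C(1+\|z\|_{L^4}^4)\|d\|_0^2$, which gives uniqueness.

The next lemma is the usual compactness argument.

\begin{lemma}\label{lem:weak}
Fix an initial state in $V^{r+1}\times H^{r+1}$. If $f_n\wto f$ weakly in $L^2(V^r\times H^r)$, then the corresponding solutions of \eqref{eq:P} satisfy $z_n\to z$ in $C([0,T];H^r)$.
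\end{lemma}

\begin{proof}
By Proposition~\ref{prop:wp}, the sequence $(z_n)$ is bounded in $\X$. It is therefore bounded in $C([0,T];H^{r+1})$ and equicontinuous with values in $H^r$. By the Arzel\`a--Ascoli theorem, it is precompact in $C([0,T];H^r)$. Along a convergent subsequence, the products $u_n\otimes z_n$ converge in $C([0,T];L^1)$. The nonlinear terms are divergences of these products, so the limit, which lies in $\X$, solves \eqref{eq:P} with the force $f$. By uniqueness, it equals $z$.
\end{proof}

From now on, $S(F,G)\in\X$ denotes the solution of \eqref{eq:P} that starts from the state $z_0$ in \eqref{eq:reg}, and $S_T(F,G)$ denotes its value at time $T$.

\subsection{Controllability by a non-localized temperature control}\label{sec:glob}

\begin{proposition}\label{prop:glob}
For $\Phi_*\in L^2E$, $\psi_*\in L^2H^r$, and $\varepsilon>0$, there is $g\in L^2H^r$ such that $\|S_T(\Phi_*,\psi_*+g)-z_T\|_r<\varepsilon$.
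\end{proposition}

\begin{proof}
Take $u$ and $F$ from Proposition~\ref{prop:wave}. Since $\theta^\flat$ has zero mean, $\Pi(\theta^\flat e_2)$ has zero horizontal average. Hence $F-\Phi_*-\Pi(\theta^\flat e_2)\in L^2E$. The real and imaginary parts of the fields
\[
\Pi\big(e^{ik\cdot x}e_2\big)=\frac{k_1}{|k|^2}\,(-k_2,k_1)\,e^{ik\cdot x},\qquad k_1\ne0,
\]
span a dense subspace of $E$. So there are $\vartheta_j\in C_c^\infty(\T^2\times(0,T))$ with
\[
F_j:=\Phi_*+\Pi\big((\theta^\flat+\vartheta_j)e_2\big)\longrightarrow F\quad\text{in }L^2V^r .
\]
Let $u^j\in\X$ solve the Navier--Stokes system with the force $F_j$ and the initial value $u_0$. Lemma~\ref{lem:weak}, applied with zero temperature, shows that $u^j(T)\to u(T)$ in $H^r$. Fix $j$ with $\|u^j(T)-u_T\|_r<\varepsilon$, and define
\[
\theta=\theta^\flat+\vartheta_j,\qquad g=\partial_t\theta-\tau\Delta\theta+u^j\cdot\nabla\theta-\psi_*\in L^2H^r .
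\]
Then $(u^j,\theta)=S(\Phi_*,\psi_*+g)$ and $\theta(T)=\theta_T$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:main}}\label{sec:concl}

\paragraph{Step 1. Reduction to regular states.}
The solution of \eqref{eq:B} with $\eta=0$ keeps zero mean and lies in $L^2H^{r+1}$. It therefore belongs to $\dot V^{r+1}\times\dot H^{r+1}$ at some time $t_0\in(0,T)$. We use no control before $t_0$ and take $t_0$ as the new initial time. We also replace the target by a nearby smooth one. Thus we may assume \eqref{eq:reg}. As $\varepsilon$ is arbitrary, it suffices to find $\eta\in C_c^\infty(\omega\times(0,T))$ with
\begin{equation}\label{eq:goal2}
\|S_T(\Phi,\psi+\eta)-z_T\|_r<\varepsilon .
\end{equation}

\paragraph{Step 2. Control in the moving frame.}
The field $\langle\Phi\rangle$ is divergence-free, and its horizontal average is $\int_{\T^2}\Phi\dd x=0$. So $\langle\Phi\rangle\in L^2E$, and Proposition~\ref{prop:glob} provides $g\in L^2H^r$ with
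\[
\|S_T(\langle\Phi\rangle,\langle\psi\rangle+g)-z_T\|_r<\varepsilon .
\]
By Lemmas~\ref{lem:avg} and~\ref{lem:weak}, we can fix $n$ so large that
\[
(\tilde u,\tilde\theta):=S\big(\Phi^{[n]},\,\psi^{[n]}+\chi^{[n]}g\big)\qquad\text{satisfies}\qquad\|(\tilde u,\tilde\theta)(T)-z_T\|_r<\varepsilon .
\]

\paragraph{Step 3. Return to the fixed frame.}
Write $Y=Y_n$ and define $(u,\theta)\in\X$ by
\begin{align*}
u(x,t)&=\tilde u\big(x-Y(t)e_2,t\big)+Y'(t)e_2,\\
\theta(x,t)&=\tilde\theta\big(x-Y(t)e_2,t\big)+Y''(t)\chi(x_2).
\end{align*}
By \eqref{eq:Y}, this pair agrees with $(\tilde u,\tilde\theta)$ at $t=0$ and $t=T$. For every function $q$, the chain rule gives
\[
(\partial_t+u\cdot\nabla)\big[q(x-Ye_2,t)\big]=\big[(\partial_t+\tilde u\cdot\nabla)q\big](x-Ye_2,t).
\]
The velocity equation therefore gains only the term $Y''e_2$ on the left and the term $Y''\Pi(\chi e_2)$ on the right. These are equal, because $(\chi-1)e_2$ is the gradient of a periodic function. In the temperature equation, the source is translated back, and $(\partial_t-\tau\Delta+u\cdot\nabla)(Y''\chi)$ is added to it. Altogether, $(u,\theta)=S(\Phi,\psi+\eta)$ with
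\[
\eta=\chi\,g(x-Ye_2,t)+Y'''\chi+Y''\big(u_2\chi'-\tau\chi''\big)\in L^2H^r .
\]
This control satisfies \eqref{eq:goal2}, and its spatial support lies in the compact subset $\T\times\operatorname{supp}\chi$ of $\omega$. Cutting off in time and mollifying, we approximate it in $L^2H^r$ by elements of $C_c^\infty(\omega\times(0,T))$. By Lemma~\ref{lem:weak}, a sufficiently close approximation still satisfies \eqref{eq:goal2}. \qed

\subsection{Conclusion of Theorem~\ref{thm:fd}}\label{sec:fd}

We need only the following part of the definition of the profiles in \cite[Section~2]{NR}. The first profile is a cutoff $\zeta_1(x_2)$, which equals $1$ on a horizontal strip $\omega'\subset\omega$. As $s$ runs through a certain subinterval of $(0,1)$, the functions $\zeta_3(\cdot,s),\dots,\zeta_6(\cdot,s)$ run through
\[
x\mapsto\zeta_1(x_2)\,(f\circ\mathcal U_\sigma)(x+ce_2),\qquad f\in\mathcal M=\{\sin x_1,\cos x_1,\sin x_2,\cos x_2\},\quad\sigma\in[0,1],
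\]
where $c$ is a constant. Here $\mathcal U_\sigma$ is the flow, with $\mathcal U_1=\mathrm{id}$, of the vector field
\[
\lambda(\sigma)\sum_{j=1}^4\Psi_j(\sigma)B_j(x),\qquad (B_j)_{j=1}^4=(e_1\sin x_2,\ e_1\cos x_2,\ e_2\sin x_1,\ e_2\cos x_1).
\]
The function $\lambda\in C^1([0,1])$ has no zero in $[0,1)$, and $\Psi_j(\sigma)=\int_0^\sigma\phi_j$. The family $\phi_1,\dots,\phi_4\in L^2(0,1)$ is \emph{observable}: if $c_0+\sum_jc_j\phi_j=0$ a.e.\ on an interval, with $c_0\in C^0$ and $c_1,\dots,c_4\in C^1$, then all these coefficients vanish there.

\paragraph{Step 1. The span of the profiles.}
We claim that the constants and the functions $f\circ\mathcal U_\sigma$, with $f\in\mathcal M$ and $\sigma\in[0,1]$, span a dense subspace of $H^r$. The argument is that of \cite{KNS,Nersesyan}. Let $\mu\in(H^r)^*$ annihilate these functions, and let $\mathcal N$ be the space of trigonometric polynomials $f$ with $\mu(f\circ\mathcal U_\sigma)=0$ for all $\sigma$.

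For $f\in\mathcal N$, the functions $c_j(\sigma)=\mu((B_j\cdot\nabla f)\circ\mathcal U_\sigma)$ are $C^1$. Differentiating $\mu(f\circ\mathcal U_\sigma)=0$ and dividing by $\lambda$ gives $\sum_j\Psi_jc_j=0$. A second differentiation gives $\sum_j\Psi_jc_j'+\sum_jc_j\phi_j=0$ a.e., so $c_j=0$ by observability. The complexification of $\mathcal N$ is thus invariant under $e^{\pm ix_2}\partial_1$ and $e^{\pm ix_1}\partial_2$. These operators change the frequency $k$ by $\pm e_2$ when $k_1\ne0$, and by $\pm e_1$ when $k_2\neq0$. Starting from $k=(\pm1,0)$, they reach every $k\ne0$. Since also $1\in\mathcal N$, taking $\sigma=1$ shows that $\mu=0$, as claimed.

Translating and multiplying by $\zeta_1$, we find that the closed span of all $\zeta_l(\cdot,s)$ in $H^r$ contains $\zeta_1H^r$, and hence $C_c^\infty(\omega')$.

\paragraph{Step 2. Fast switching.}
As before, we may assume \eqref{eq:reg}. Theorem~\ref{thm:main}, applied to the strip $\omega'$, gives $\eta\in C_c^\infty(\omega'\times(0,T))$ satisfying \eqref{eq:goal2}. By Step~1 and Lemma~\ref{lem:weak}, we may replace $\eta$ by a step function of time whose values are finite sums $\sum_{j=1}^J\alpha_j\zeta_{l_j}(\cdot,s_j)$. Divide each interval of constancy into $NJ$ equal pieces, and use on them, in cyclic order, the values $J\alpha_j\zeta_{l_j}(\cdot,s_j)$. The resulting control has the form \eqref{eq:fd} with step functions as parameters. As $N\to\infty$, it converges weakly to $\eta$ in $L^2H^r$. By Lemma~\ref{lem:weak}, it satisfies \eqref{eq:goal2} for large $N$. \qed

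\begin{thebibliography}{99}\small

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. 265 (2006), 673--697.

\bibitem{Buhler} O.~B\"uhler, \emph{Waves and Mean Flows}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Carreno} N.~Carre\~no, \emph{Local controllability of the $N$-dimensional Boussinesq system with $N-1$ scalar controls in an arbitrary control domain}, Math. Control Relat. Fields 2 (2012), 361--382.

\bibitem{Coron} J.-M. Coron, \emph{On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions}, ESAIM Control Optim. Calc. Var. 1 (1996), 35--75.

\bibitem{CMTZ} J.~Cyranka, P.~B. Mucha, E.~S. Titi, and P.~Zgliczy\'nski, \emph{Stabilizing the long-time behavior of the forced Navier--Stokes and damped Euler systems by large mean flow}, Phys. D 369 (2018), 18--29.

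\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi, Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.

\bibitem{FGIP} E.~Fern\'andez-Cara, S.~Guerrero, O.~Yu. Imanuvilov, and J.-P. Puel, \emph{Some controllability results for the $N$-dimensional Navier--Stokes and Boussinesq systems with $N-1$ scalar controls}, SIAM J. Control Optim. 45 (2006), 146--173.

\bibitem{FMT} C.~Foias, O.~Manley, and R.~Temam, \emph{Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension}, Nonlinear Anal. 11 (1987), 939--967.

\bibitem{FGRT} J.~F\"oldes, N.~Glatt-Holtz, G.~Richards, and E.~Thomann, \emph{Ergodic and mixing properties of the Boussinesq equations with a degenerate random forcing}, J. Funct. Anal. 269 (2015), 2427--2504.

\bibitem{FI} A.~V. Fursikov and O.~Yu. Imanuvilov, \emph{Exact controllability of the Navier--Stokes and Boussinesq equations}, Russian Math. Surveys 54 (1999), 565--618.

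\bibitem{GHM} N.~E. Glatt-Holtz, D.~P. Herzog, and J.~C. Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE 4 (2018); arXiv:1706.01997.

\bibitem{KNS} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. 30 (2020), 126--187.

\bibitem{LLWZ} J.~Liao, Q.~L\"u, Y.~Wang, and P.~Zhang, \emph{Small time global controllability of Navier--Stokes equations}, arXiv:2612.24492.

\bibitem{Nersesyan} V.~Nersesyan, \emph{A proof of approximate controllability of the 3D Navier--Stokes system via a linear test}, SIAM J. Control Optim. 59 (2021); arXiv:2009.05449.

\bibitem{NR} V.~Nersesyan and M.~Rissel, \emph{Global controllability of Boussinesq flows by using only a temperature control}, Arch. Ration. Mech. Anal. (2025), doi:10.1007/s00205-025-02128-6; arXiv:2404.09903.

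\bibitem{NRcpam} V.~Nersesyan and M.~Rissel, \emph{Localized and degenerate controls for the incompressible Navier--Stokes system}, Comm. Pure Appl. Math. 78 (2025); arXiv:2212.01221.

\bibitem{R1} M.~Rissel, \emph{Global controllability of Boussinesq channel flows only through the temperature}, arXiv:2411.02200.

\bibitem{R2} M.~Rissel, \emph{Controllability of Boussinesq flows driven by finite-dimensional and physically localized forces}, arXiv:2506.19764.

\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\end{thebibliography}
\end{document}
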